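\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsthm,amssymb,amsmath,esint,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
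\newcommand{\dv}{\operatorname{div}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Uf}{U^{\mathrm{flat}}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large Edge states for the magnetic Laplacian in domains with Lipschitz boundary}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\textbf{Abstract:} We study the eigenfunctions of the Dirichlet Laplacian with constant magnetic field $\eps^{-2}$ in a bounded, simply connected planar domain, at energies between two Landau levels. Earlier descriptions of these \emph{edge states} require a boundary of class $C^4$ or smoother. We prove that in every Lipschitz domain, and in every gap, each disc of radius $r\in[C\eps,1]$ centred on the boundary carries mass comparable to $r$. In the first gap the mass equidistributes along the boundary, and the eigenvalues are simple and locally equally spaced in the limit. We also obtain pointwise asymptotics, with the phase and with a rate, if the boundary is $C^{1,\alpha}$ with $\alpha>\frac12$ (first gap) or has integrable curvature (every gap). The last condition is optimal on the H\"older scale: in the second gap, equidistribution fails in an explicit domain that is $C^{1,\alpha}$ for all $\alpha<1$.

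\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded, simply connected Lipschitz domain. We consider the eigenvalue problem
\begin{equation}\label{problem}
H_\eps\Psi_\eps=\lambda_\eps\Psi_\eps,\qquad \Psi_\eps\in H^1_0(\Omega),\qquad H_\eps:=-(\nabla+i\eps^{-2}a)\cdot(\nabla+i\eps^{-2}a),
\end{equation}
for small $\eps$, where $a(x)=\frac12(-x_2,x_1)$. In the whole plane the spectrum of $\eps^2H_\eps$ consists of the Landau levels $1,3,5,\dots$. An eigenfunction for which $\eps^2\lambda_\eps$ stays inside the $N$-th gap $(2N-1,2N+1)$ must therefore live near $\partial\Omega$. The harder question is how it is distributed \emph{along} $\partial\Omega$.

\bigskip

Giunti and Vel\'azquez \cite{GV} answered this question for $C^4$ boundaries. Their main theorems say that, along subsequences, $\Psi_\eps$ is close to a combination of $N$ half-plane waves, whose amplitudes have constant modulus and a phase driven by the curvature. The error is $o(1)$ in a local $L^2$-norm, averaged for $N\geq2$ over lengths much larger than $\eps$. In particular, the mass equidistributes along $\partial\Omega$.

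\bigskip

We find out how much regularity these conclusions need, and the answer depends on the gap.
\begin{itemize}
\item In every gap, Lipschitz regularity is enough for an edge state to be extended. It can neither concentrate on a part of the boundary nor avoid one, down to the scale $\eps$ (Theorem \ref{t.bounds}).
\item In the first gap, Lipschitz regularity is enough for exact equidistribution (Theorem \ref{t.first}) and for the asymptotics of the distance between consecutive eigenvalues (Corollary \ref{c.spectrum}).
\item The asymptotic formula for $\Psi_\eps$ holds in every gap if the curvature is integrable, and in the first gap also if $\partial\Omega\in C^{1,\alpha}$ with $\alpha>\frac12$. It holds pointwise and with a rate, without averaging or subsequences (Theorem \ref{t.phase}).
\item In the second gap, no condition $C^{1,\alpha}$ with $\alpha<1$ implies equidistribution (Theorem \ref{t.example}).
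\end{itemize}

\bigskip

The strongest result after \cite{GV} that we know of is due to Fahs, Le Treust, Raymond and V\~u Ng\d{o}c \cite{FLRV}. For $C^\infty$ domains with Dirichlet or Robin conditions, they prove exponential localization and reduce \eqref{problem} to a diagonal system of pseudodifferential operators on $\partial\Omega$. This gives the eigenvalues $\eps^2\lambda_\eps$ up to $O(\eps^2)$, and they point out that their method can also describe the eigenspaces. Earlier, Buchendorfer and Graf \cite{BG} computed the strong-field limit of the phase acquired by an edge state along a smooth bend of an unbounded boundary. These works concern boundaries with a tubular neighbourhood, which the domains considered here need not have.

\bigskip

For rough edges, index theory shows that the gaps fill with spectrum and that the total edge conductance is quantized; see \cite{LT}, and \cite{DZ,DSZ} for related results on topological insulators. Such statements do not describe individual eigenfunctions. For half-planes and some other unbounded domains, eigenvalues inside the gaps are excluded in \cite{MMP,DP,FGW} by virial identities and Mourre estimates. These rest on the balance between the Lorentz force on the edge current and the force exerted by the wall. Our basic estimate is a local form of this balance.

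\bigskip

The other ideas that we borrow are the following. The plan of comparing with the half-plane and deriving an ODE for the amplitudes comes from \cite{GV}. The boundary integral equation for magnetic billiards was developed by Hornberger and Smilansky \cite{HS}. The use of Rellich identities with a transversal vector field is classical for Lipschitz domains \cite{JK,Ve}. Producing new eigenvalues by multiplication with a winding function is a version of Laughlin's argument \cite{La}. Finally, the resonant coupling of edge channels by a periodic modulation, which drives our counterexample, is familiar in physics; see for instance \cite{Ch}.

\section{Setting and main results}

We fix an integer $N\geq1$ and a compact interval $\Lambda\subset(2N-1,2N+1)$ of positive length. By an \emph{edge state} we mean a solution of \eqref{problem}, extended by zero to $\R^2$, such that
\[
\|\Psi_\eps\|_{L^2}=1,\qquad \lambda:=\eps^2\lambda_\eps\in\Lambda .
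\]

\subsection{The magnetic Laplacian in the half-plane}

In the half-plane $\{(\theta,\mu):\mu>0\}$, the operator $H_0=-\partial_\mu^2-(\partial_\theta-i\mu)^2$ acts on functions $e^{-ik\theta}v(\mu)$ as the oscillator $-\partial_\mu^2+(\mu+k)^2$. Let $\nu_1(k)<\nu_2(k)<\dots$ be the Dirichlet eigenvalues of this oscillator on $\R_+$. Let $H_l(k,\cdot)$ be the real normalized eigenfunctions, with $\partial_\mu H_l(k,0)>0$. Each $\nu_l$ is analytic and increases strictly from $2l-1$ to $+\infty$ \cite{DP}. Hence for $\lambda\in\Lambda$ there are exactly $N$ wave numbers $k_1>\dots>k_N$ with $\nu_l(k_l)=\lambda$.

These numbers are the zeros of the real solution $u$ of $-u''+x^2u=\lambda u$ on $\R$ that decays at $+\infty$, a parabolic cylinder function. Suppressing the dependence on $\lambda$, we set
\begin{equation}\label{def.B}
\nu_l':=\nu_l'(k_l),\qquad B_l:=\frac{\lambda-k_l^2}{3},\qquad v_l(\mu):=\frac{u(k_l+\mu)}{u'(k_l)}\quad(\mu\in\R).
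\end{equation}

\begin{lem}\label{l.flat}
We have $\nu_1'>\dots>\nu_N'>0$, the numbers $B_l$ are distinct, and
\begin{equation}\label{moments}
\int_0^\infty2(\mu+k_l)v_l^2\dd\mu=1,\qquad \int_0^\infty v_l^2\dd\mu=\frac1{\nu_l'},\qquad H_l(k_l,\cdot)=\sqrt{\nu_l'}\,v_l .
\end{equation}
\end{lem}

\begin{proof}
Integrating $(u'^2+(\lambda-x^2)u^2)'=-2xu^2$ over $(k_l,\infty)$ gives the first identity. The Feynman--Hellmann formula reads $\nu_l'=\int_{k_l}^\infty2xu^2/\int_{k_l}^\infty u^2$. It gives the other two identities, and also the ordering, because this mean value increases strictly with the lower limit. Since $\lambda$ is not a Landau level, $u(x)$ and $u(-x)$ are independent solutions and have no common zero. Thus $k_l\neq-k_m$ for all $l,m$, and the $B_l$ are distinct.
\end{proof}

\subsection{Main results}

Let $\sigma$ be arc length, $L=\sigma(\partial\Omega)$, and $n$ the outer normal. Let $f:\R\to\partial\Omega$ be an $L$-periodic counterclockwise parametrization by arc length. The tangent $T=f'$ is defined at its Lebesgue points, and its rotation $T^\perp$ by $\pi/2$ is the inner normal. All statements are for $\eps$ small depending on $\Omega$ and $\Lambda$. The constants $c,C>0$ depend only on $\Omega$ and $\Lambda$, and all limits as $\eps\downarrow0$ are uniform over edge states.

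\begin{thm}\label{t.bounds}
Let $\Omega$ be Lipschitz and $N\geq1$. Every edge state satisfies
\begin{gather}
|\Psi_\eps(x)|\leq C\eps^{-1/2}\exp\bigl(-c\,\eps^{-2}\dist(x,\partial\Omega)^2\bigr)\qquad\text{for all }x\in\Omega,\label{gauss}\\
cr\leq\int_{|x-y|<r}|\Psi_\eps|^2\dd x\leq Cr\qquad\text{for all }y\in\partial\Omega,\quad C\eps\leq r\leq1.\label{two.sided}
\end{gather}
Moreover, there is a number $I_\eps\in[c\eps^{-3},C\eps^{-3}]$ such that, for all $X\in C^1(\R^2;\R^2)$,
\begin{equation}\label{pressure}
\Bigl|\int_{\partial\Omega}\bigl(I_\eps^{-1}|\partial_n\Psi_\eps|^2-1\bigr)\,X\cdot n\dd\sigma\Bigr|\leq C\eps\|\nabla X\|_{L^\infty}.
\end{equation}
\end{thm}

\begin{thm}\label{t.first}
Let $\Omega$ be Lipschitz and $N=1$. Then
\begin{equation}\label{equi}
\int_\Omega\varphi|\Psi_\eps|^2\dd x\to\frac1L\int_{\partial\Omega}\varphi\dd\sigma\qquad\text{for all }\varphi\in C(\overline\Omega).
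\end{equation}
At every Lebesgue point $\xi$ of $T$,
\begin{equation}\label{profile}
\sqrt{\eps L}\,\bigl|\Psi_\eps\bigl(f(\xi)+\eps\theta T(\xi)+\eps\mu T^\perp(\xi)\bigr)\bigr|-H_1(k_1,\mu)\to0
\end{equation}
locally uniformly in $(\theta,\mu)\in\R\times[0,\infty)$. If $\partial\Omega$ is $C^1$, this is also uniform in $\xi$.
\end{thm}

To describe the phase, let $\partial\Omega$ be $C^1$ and write $T=(\cos\vartheta,\sin\vartheta)$, where $\vartheta$ is continuous and $\vartheta(\xi+L)=\vartheta(\xi)+2\pi$. Define
\[
\omega(\eps):=\sup_{0<\eta\leq\eps}\|\vartheta(\cdot+\eta)-\vartheta\|_{L^\infty},\qquad
E(\eps):=\sup_{0<\eta\leq\eps}\frac1\eta\|\vartheta(\cdot+\eta)-\vartheta\|^2_{L^2(0,L)} .
\]
We say that the curvature is \emph{integrable} if $\vartheta$ is absolutely continuous. In that case we put $\kappa=\vartheta'$ and $\omega_1(\eps):=\sup_{0<\eta\leq\eps}\|\kappa(\cdot+\eta)-\kappa\|_{L^1(0,L)}$. Then $E\leq\omega\|\kappa\|_{L^1(0,L)}$, so all three quantities tend to zero. The gauge enters through
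\[
\Theta_\eps(\xi,\mu):=\eps^{-2}\int_0^\xi a(f)\cdot T\dd\xi'+\eps^{-1}\mu\,a(f(\xi))\cdot T^\perp(\xi).
\]

\begin{thm}\label{t.phase}
Let $\partial\Omega$ be $C^1$, and assume one of the following:
\begin{itemize}
\item[(i)] $N=1$ and $E(\eps)\to0$; in this case set $\delta:=\omega+E$.
\item[(ii)] $N\geq2$ and the curvature is integrable; in this case set $\delta:=\omega+E+\omega_1$.
\end{itemize}
Then for every edge state there are $A_1,\dots,A_N\in\C$ with $\sum_l|A_l|^2=1+o(1)$ such that, for all $\xi\in[0,L]$ and $0\leq\mu\leq c/\eps$,
\begin{equation}\label{asymptotics}
\Bigl|\sqrt{\eps L}\,e^{i\Theta_\eps(\xi,\mu)}\Psi_\eps\bigl(f(\xi)+\eps\mu T^\perp(\xi)\bigr)-\sum_{l=1}^NA_l\,e^{-ik_l\xi/\eps+iB_l\vartheta(\xi)}H_l(k_l,\mu)\Bigr|\leq C\delta(\eps)e^{-\mu}.
\end{equation}
\end{thm}

If $N=1$ and $\partial\Omega\in C^{1,\alpha}$ with $\frac12<\alpha\leq1$, then $\delta\leq C\eps^{2\alpha-1}$. In every gap the theorem applies to $C^{1,1}$ boundaries, and $\delta\leq C\eps$ if $\kappa$ has bounded variation. This last case contains the domains of \cite{GV}.

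\begin{rem}
Multiply the identity $(u^2)'''=4(x^2-\lambda)(u^2)'+4xu^2$ by $x^2-k_l^2$ and integrate over $(k_l,\infty)$. This gives $\nu_l'B_l=\int_0^\infty\mu(\mu+k_l)(\mu+2k_l)H_l(k_l,\mu)^2\dd\mu$. Up to sign conventions, \eqref{def.B} is therefore a closed form of the curvature coefficient of \cite{FLRV}. The arXiv version of \cite{GV} has the different weight $\mu((\mu+k)^2+k^2)$ in this integral. Our computation of $B_l$ uses neither formula.
\end{rem}

\begin{thm}\label{t.example}
The tangent angle
\[
\vartheta(\xi)=\xi+\sum_{j\geq5}\frac{\sin(j!\,\xi)}{j!},\qquad L=2\pi,
\]
defines a domain $\Omega$ of class $C^{1,\alpha}$ for all $\alpha<1$. For every $\lambda_*\in(3,5)$ there are a sequence $\eps\downarrow0$ and normalized solutions of \eqref{problem} with $\eps^2\lambda_\eps\to\lambda_*$, such that $|\Psi_\eps|^2\dd x$ converges weakly to a probability measure on $\partial\Omega$ different from $\sigma/L$.
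\end{thm}

For the eigenvalues we obtain the following.

\begin{cor}\label{c.spectrum}
Let $\Omega$ be Lipschitz.
\begin{itemize}
\item[(a)] Every subinterval of $\Lambda$ of length $C\eps$ contains an eigenvalue of $\eps^2H_\eps$. The eigenvalues in $\Lambda$ have multiplicity at most $N$.
\item[(b)] If $N=1$, consecutive eigenvalues $\lambda<\tilde\lambda$ of $\eps^2H_\eps$ in $\Lambda$ satisfy $\tilde\lambda-\lambda=\frac{2\pi\nu_1'}{L}\,\eps+o(\eps)$.
\item[(c)] Under the assumptions of Theorem \ref{t.phase}, for every eigenvalue $\lambda\in\Lambda$ of $\eps^2H_\eps$ there is $l\leq N$ with
\[
\dist\Bigl(\frac{|\Omega|}{\eps^2}+\frac{Lk_l}{\eps}-\frac{2\pi}{3}(\lambda-k_l^2),\ 2\pi\Z\Bigr)\leq C\delta(\eps).
\]
If $N=1$, consecutive eigenvalues correspond to consecutive points of $2\pi\Z$.
\end{itemize}
\end{cor}

\subsection{Main ideas in the proofs of Theorems \ref{t.bounds}--\ref{t.example}}

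The current of an eigenfunction is divergence free, so it has a stream function. This function is almost zero in the bulk and equals a constant $I$, the total edge current, outside the domain. Because the field is constant, the Lorentz force is the gradient of the stream function. The Rellich identity then compares $|\partial_n\Psi_\eps|^2$ with the \emph{same} number $I$ on every part of the boundary. In a gap, $\Psi_\eps$ is the single layer potential of its normal derivative, with a rapidly decaying kernel. This lets us absorb the error in the Rellich identity and gives Theorem \ref{t.bounds}.

The Dirichlet condition now becomes a one-dimensional integral equation for a density that is already under control. Where the boundary is nearly flat, it is nearly a convolution equation, and the density is described by $N$ amplitudes $c_l$. Conservation of the current fixes $\sum_l|c_l|^2$, whereas the mass density is $\sum_l|c_l|^2/\nu_l'$. For $N=1$ this is Theorem \ref{t.first}.

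Expanding the integral equation one order further gives an ODE for the amplitudes. Its diagonal part produces the phases $B_l\vartheta$. Its off-diagonal part sees the curvature at the frequencies $(k_l-k_m)/\eps$. This part is negligible for integrable curvature and is of order one in Theorem \ref{t.example}.

\subsection{Scope of the results}

We treat only Dirichlet conditions, constant fields, and energies at a fixed distance from the Landau levels. We do not claim that the exponent $\frac12$ in the first gap is optimal. For $N\geq2$ we do not prove the converse of Corollary \ref{c.spectrum}(c). For smooth boundaries, the eigenvalue asymptotics and their converse are contained in \cite{FLRV}.

\subsection{Notation}

We write $\lesssim$ for $\leq C$, and $C_R$ for constants that may also depend on a parameter $R$. The disc with centre $x$ and radius $R$ is $\B_R(x)$, and $\B_R=\B_R(0)$. Further, $\jb{x}=(1+|x|^2)^{1/2}$ and $x\wedge y=x_1y_2-x_2y_1$, so that $a(x)\cdot y=\frac12x\wedge y$. For functions on $\R$ we set
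\[
\hat F(k):=\int F(\theta)e^{ik\theta}\dd\theta,\qquad \|F\|_*:=\|\jb{\theta}^3F\|_{H^1(\R)} .
\]
With this convention $F*e^{-ik\cdot}=\hat F(k)e^{-ik\cdot}$.

\section{Proof of Theorem \ref{t.bounds}}

From now on we work at the magnetic scale. Let
\[
D:=\eps^{-1}\Omega,\qquad d(x):=\dist(x,\partial D),\qquad \ell:=L/\eps,\qquad \gamma(s):=\eps^{-1}f(\eps s),\qquad \tau:=\gamma'.
\]
We use three standard properties of Lipschitz domains. By scaling, their constants do not depend on $\eps$.
\begin{itemize}
\item[(G1)] $|\gamma(t)-\gamma(s)|\geq c|t-s|$ for $|t-s|\leq\ell/2$. Hence $\sigma(\partial D\cap\B_R(x))\lesssim R$, and $\int_{\B_R(x)}e^{-cd}\lesssim R$.
\item[(G2)] For each $x$ there is a unit vector $e$ with $e\cdot n\geq c$ on $\partial D\cap\B_{c/\eps}(x)$. For $y\in\partial D$ and $R\leq1/\eps$, both $\B_R(y)\cap D$ and $\B_R(y)\setminus D$ contain a disc of radius $cR$.
\item[(G3)] There is $x_0\in D$ such that every $x\in D$ is joined to $x_0$ by a unit-speed path $p$ in $D$ with $p(0)=x$ and $d(p(t))\geq ct$.
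\end{itemize}

Let $\nabla_a=\nabla+ia$ and $\cH=-\nabla_a\cdot\nabla_a$. Let $\psi$ be a nonzero multiple of $\Psi_\eps(\eps\,\cdot)$, so that $\cH\psi=\lambda\psi$ in $D$. By Lemma \ref{l.trace}, $g:=\partial_n\psi$ belongs to $L^2(\partial D)$ and $(\cH-\lambda)\psi=g\,\sigma$ in $\R^2$. With the kernel $G$ of Lemma \ref{l.green},
\begin{equation}\label{layer}
\psi(x)=\int_{\partial D}e^{-ia(y)\cdot x}G(|x-y|)g(y)\dd\sigma(y),\qquad x\in\R^2 .
\end{equation}
Indeed, the difference of the two sides lies in $L^2(\R^2)$ and is annihilated by $\cH-\lambda$, and $\lambda$ is not a Landau level. The singularity of $G$ is logarithmic, so $\psi$ is continuous on $\R^2$ and vanishes on $\partial D$.

The current $J:=-2\Im(\bar\psi\nabla_a\psi)\in L^2(\R^2)$ is divergence free in $\R^2$. To see this, test the equation with $\varphi\psi$, for $\varphi$ real and smooth, and take imaginary parts. Hence there is $S\in H^1_{loc}(\R^2)$, smooth in $D$, with
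\[
\nabla S=(J_2,-J_1),\qquad S(x_0)=0 .
\]
On the connected set $\R^2\setminus\overline D$ the function $S$ equals a constant $I$.

\begin{prop}\label{p.current}
We have $I>0$. If $\psi$ is normalized by $I=1$, then for all $x\in\R^2$
\begin{equation}\label{apriori}
\int_{\partial D\cap\B_1(x)}|g|^2\dd\sigma\lesssim1,\qquad |\psi(x)|\lesssim e^{-cd(x)^2},\qquad \|\nabla_a\psi\|_{L^2(\B_1(x))}+\one_D(x)|S(x)|\lesssim e^{-cd(x)} .
\end{equation}
For any normalization, and with $\Pi:=2\Re(\overline{\nabla_a\psi}\otimes\nabla_a\psi)-(|\nabla_a\psi|^2-\lambda|\psi|^2)\mathrm{Id}$,
\begin{equation}\label{rellich}
\int_{\partial D}(|g|^2-I)\,X\cdot n\dd\sigma=\int_D(\Pi-S\,\mathrm{Id}):\nabla X\dd x\qquad\text{for all }X\in C^1(\R^2;\R^2).
\end{equation}
\end{prop}

\emph{Outside the proof of this proposition, eigenfunctions on $D$ are always normalized by $I=1$.}

\begin{proof}[Proof of Theorem \ref{t.bounds}]
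Let $y\in\partial D$ and $C\leq R\leq1/\eps$. By \eqref{apriori} and (G1), $\int_{\B_R(y)}(|\psi|^2+|\nabla_a\psi|^2)\lesssim R$. If $C$ is large, (G2) and \eqref{apriori} show that $\B_R(y)$ contains two discs of radius $cR/2$, with $S=1$ on one and $|S|\leq\frac12$ on the other. The Poincar\'e inequality in $L^1(\B_R(y))$ gives
\[
R\lesssim\int_{\B_R(y)}|\nabla S|\leq2\int_{\B_R(y)}|\psi||\nabla_a\psi|\lesssim R^{1/2}\|\psi\|_{L^2(\B_R(y))}.
\]
So $\int_{\B_R(y)}|\psi|^2$ is comparable to $R$, and
\begin{equation}\label{norm}
c\leq\eps\|\psi\|_{L^2}^2\leq C .
\end{equation}
We may assume that $\Psi_\eps(\eps x)=\psi(x)/(\eps\|\psi\|_{L^2})$. Then \eqref{gauss} and \eqref{two.sided} follow. For \eqref{pressure}, set $I_\eps=\eps^{-4}\|\psi\|_{L^2}^{-2}$ and apply \eqref{rellich} to $X(\eps\,\cdot)$, using $\int_D(|\Pi|+|S|)\lesssim\eps^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.current}]
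\emph{Step 1. The identity.} The components $D_1,D_2$ of $\nabla_a$ satisfy $[D_1,D_2]=i$. Using $\sum_jD_j^2\psi=-\lambda\psi$, we find in $D$
\[
\sum_j\partial_j\Pi_{jk}=2\Re\sum_j\overline{D_j\psi}\,[D_j,D_k]\psi,\qquad\text{that is,}\qquad \dv\Pi=(J_2,-J_1)=\nabla S .
\]
On $\partial D$ we have $\psi=0$ and $\nabla_a\psi=gn$, so $\Pi n=|g|^2n$. Lemma \ref{l.trace} gives
\[
\int_{\partial D}|g|^2X\cdot n\dd\sigma=\int_D\Pi:\nabla X+\int_DX\cdot\nabla S .
\]
Since $S-I\in H^1(\R^2)$ vanishes outside $D$, the last integral equals $-\int_DS\dv X+I\int_{\partial D}X\cdot n\dd\sigma$. This proves \eqref{rellich}.

\smallskip
\emph{Step 2. Bounds in terms of $g$.} Let $Q_b(x):=\int_{\partial D}e^{-b|x-y|}|g(y)|^2\dd\sigma(y)$. The covariant gradient of the kernel in \eqref{layer} is bounded by $|G'(r)|+r|G(r)|$, where $r=|x-y|$. By (G1), $\int_{\partial D}|x-y|^{-2}\dd\sigma(y)\lesssim1/d(x)$. The Cauchy--Schwarz inequality and Lemma \ref{l.green} therefore yield, in $D$,
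\begin{equation}\label{by.Q}
|\psi|^2\lesssim e^{-d^2/8}Q_1,\qquad|\nabla_a\psi|^2\lesssim d^{-1}Q_1,\qquad|\nabla S|\lesssim d^{-1/2}Q_1 .
\end{equation}
Along the path of (G3), every $y\in\partial D$ satisfies
\[
|p(t)-y|\geq\max(ct,|x-y|-t)\geq b(t+|x-y|)
\]
with a fixed $b\in(0,1]$. Integrating $\nabla S$ along this path, we get
\begin{equation}\label{S.by.Q}
|S(x)|\lesssim Q_b(x)\int_0^\infty t^{-1/2}e^{-bt}\dd t\lesssim Q_b(x),\qquad x\in D .
\end{equation}
Testing the equation with $\psi$ times the square of a cut-off gives, for $R\geq1$,
\begin{equation}\label{cacc}
\|\nabla_a\psi\|_{L^2(\B_R(x))}\lesssim\|\psi\|_{L^2(\B_{R+1}(x))}.
\end{equation}
Let $M_R:=\sup_x\int_{\partial D\cap\B_R(x)}|g|^2\dd\sigma$. This number is finite, and it is positive by \eqref{layer}. By the previous bounds and Fubini's theorem,
\[
\int_{D\cap\B_{2R}(x)}(|\Pi|+|S|)\lesssim\int_{\B_{3R}(x)}Q_b\lesssim M_{3R}\lesssim M_R ,
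\]
with constants independent of $R\geq1$.

\smallskip
\emph{Step 3. Absorption.} Let $2\leq2R\leq c/\eps$. In \eqref{rellich} take $X=\chi e$, where $e$ is as in (G2) and $\chi\geq0$ is a cut-off for $\B_R(x)$ in $\B_{2R}(x)$ with $|\nabla\chi|\lesssim1/R$. Taking the supremum over $x$, we obtain
\[
M_R\leq CR\max(I,0)+\frac CR\,M_R .
\]
We fix $R=2C$ and conclude that $0<M_R\lesssim\max(I,0)$. Thus $I>0$. If $I=1$, then $M_1\lesssim1$ and so $Q_1\leq Q_b\lesssim e^{-cd}$. Now \eqref{apriori} follows from \eqref{by.Q}--\eqref{cacc}.
\end{proof}

\section{Proof of Theorem \ref{t.first} and of Corollary \ref{c.spectrum}(a), (b)}\label{s.local}

\subsection{The single layer potential near a boundary point}

In this section $s$ is any parameter such that $\eps s$ is a Lebesgue point of $T$. We identify the vector $z=\theta\tau(s)+\mu\tau(s)^\perp$ with $(\theta,\mu)$. Define
\[
\Phi(s):=\int_0^sa(\gamma)\cdot\tau,\qquad h(t):=-e^{i\Phi(t)}g(\gamma(t)),\qquad U_s(z):=e^{i\Phi(s)+ia(\gamma(s))\cdot z}\,\psi(\gamma(s)+z).
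\]
Then $\cH U_s=\lambda U_s$ in $D-\gamma(s)$. By \eqref{apriori} and Stokes' theorem,
\begin{equation}\label{h.bound}
\sup_t\|h\|_{L^2(t,t+1)}\lesssim1,\qquad h(t+\ell)=e^{i|D|}h(t).
\end{equation}
With $\Gamma(t):=\gamma(t)-\gamma(s)$, formula \eqref{layer} becomes
\begin{equation}\label{U.integral}
\begin{gathered}
U_s(z)=-\int_{|t-s|<\ell/2}G(|z-\Gamma(t)|)\,e^{\frac i2z\wedge\Gamma(t)+i\cA(s,t)}\,h(t)\dd t,\\
\cA(s,t):=-\frac12\int_s^t\int_s^{t_2}\tau(t_1)\wedge\tau(t_2)\dd t_1\dd t_2 .
\end{gathered}
\end{equation}

We measure the flatness of the boundary by
\[
\beta(s)^2:=\int_\R|\tau(t)-\tau(s)|^2\rho(t-s)\dd t,\qquad\rho(t):=\jb{t}^{-4}.
\]
At every Lebesgue point $\xi$ of $T$ we have $\beta(\xi/\eps)\to0$, uniformly in $\xi$ if $\partial\Omega$ is $C^1$. Moreover,
\begin{equation}\label{beta}
\ell^{-3}\lesssim\beta^2\lesssim1,\qquad\rho*\beta^2\lesssim\beta^2 .
\end{equation}
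The lower bound holds because $\tau$ has mean zero over a period. The last bound follows from the triangle inequality and $\rho*\rho\lesssim\rho$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{deviation}
|\Gamma(t)-(t-s)\tau(s)|+|\cA(s,t)|\lesssim\beta(s)\jb{t-s}^4 .
\end{equation}
By (G1), only the arc $|t-s|\leq CR$ meets $\B_R(\gamma(s))$, and $D$ lies to its left. Hence \eqref{deviation} implies that, if $\beta(s)$ is small depending on $R$, then for $z\in\B_R$
\begin{equation}\label{flatness}
\mu>C_R\beta(s)\ \Rightarrow\ \gamma(s)+z\in D,\qquad\mu<-C_R\beta(s)\ \Rightarrow\ \gamma(s)+z\notin\overline D .
\end{equation}
Finally, let
\[
\mathfrak m(s,t):=|t-s|^{-2}\iint_{[s,t]^2}|\tau(t_1)-\tau(t_2)|^2\dd t_1\dd t_2 .
\]
Then $|\Gamma(t)|^2=|t-s|^2(1-\mathfrak m/2)$. So (G1) and Lemma \ref{l.green} give
\begin{equation}\label{chord}
\bigl|G(|\Gamma(t)|)-G(|t-s|)\bigr|\lesssim\mathfrak m(s,t)\,e^{-c|t-s|^2},\qquad|t-s|<\ell/2 .
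\end{equation}

For a straight boundary, \eqref{U.integral} is a convolution with
\begin{equation}\label{def.K}
K_\mu(\theta):=e^{i\theta\mu/2}G\bigl(\sqrt{\theta^2+\mu^2}\bigr).
\end{equation}
By Lemma \ref{l.symbol}, the smooth function $w:=\hat K_0$ satisfies $w(k_l)=0$ and $w'(k_l)=-1$. Fix $r_*\in(0,1)$ smaller than all $|k_l-k_m|$, for $l\neq m$ and $\lambda\in\Lambda$. Fix also $\chi_*\in C_c^\infty(-r_*,r_*)$ with $\chi_*(0)=1$. We define the \emph{amplitudes}
\begin{equation}\label{def.c}
c_l:=P_l*h,\qquad\hat P_l(k):=-\chi_*(k-k_l)\frac{w(k)}{k-k_l}.
\end{equation}
They are smooth and uniformly bounded, and $\hat P_l(k_m)=\delta_{lm}$. The local model for $U_s$ is
\[
\Uf_s:=\sum_{l=1}^Nc_l(s)\phi_l,\qquad\phi_l(\theta,\mu):=e^{-ik_l\theta-i\theta\mu/2}v_l(\mu).
\]
The functions $\phi_l$ solve $\cH\phi_l=\lambda\phi_l$ in the whole plane, and
\begin{equation}\label{grad.phi}
\nabla_a\phi_l=e^{-ik_l\theta-i\theta\mu/2}\bigl(-i(k_l+\mu)v_l,\ v_l'\bigr).
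\end{equation}

\subsection{Proof of Theorem \ref{t.first}}

The next three statements hold for every Lipschitz domain and every $N$.

\begin{prop}\label{p.local}
Let $R\geq1$.
\begin{itemize}
\item[(a)] If $\|F\|_*<\infty$, then $\bigl|(F*h)(s)-\sum_l\hat F(k_l)c_l(s)\bigr|\lesssim\|F\|_*\,\beta(s)$. In particular $|c_l'+ik_lc_l|\lesssim\beta$.
\item[(b)] If $|\theta|\leq R$, $\mu>0$ and $d(\gamma(s)+z)\geq\mu/2$, then $|U_s(z)-\Uf_s(z)|\leq C_R\,\beta(s)\mu^{-1/2}e^{-\mu}$.
\item[(c)] On $\B_R$ we have $|U_s-\one_{\mu>0}\Uf_s|\leq C_R\,\beta(s)$.
\end{itemize}
\end{prop}

\begin{lem}\label{l.flux}
Along any sequence $(\eps,\psi,s)$ with $\beta(s)\to0$,
\[
\nabla_aU_s-\one_{\mu>0}\nabla_a\Uf_s\to0\ \text{ in }L^1_{loc}(\R^2),\qquad\sum_{l=1}^N|c_l(s)|^2\to1 .
\]
\end{lem}

\begin{lem}\label{l.average}
Along a sequence $\eps\downarrow0$, let $\psi,\tilde\psi$ be eigenfunctions with amplitudes $c_l,\tilde c_l$ and eigenvalues $\lambda,\tilde\lambda\in\Lambda$, where $\tilde\lambda-\lambda\to0$. Let $\varphi_\eps$ be uniformly bounded continuous functions on $\R^2$ with $\varphi_\eps(\gamma(\xi/\eps)+z)\to\varphi_0(\xi)$ for almost every $\xi$ and every $z$. Then
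\[
\eps\int\varphi_\eps\,\psi\,\overline{\tilde\psi}\dd x-\sum_{l=1}^N\frac1{\nu_l'}\int_0^L\varphi_0(\xi)\,(c_l\overline{\tilde c_l})(\xi/\eps)\dd\xi\to0 .
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{t.first}]
By Lemma \ref{l.flux}, $|c_1(\xi/\eps)|\to1$ at every Lebesgue point, uniformly if $\partial\Omega$ is $C^1$. Extend $\varphi$ to a bounded continuous function on $\R^2$. Lemma \ref{l.average} with $\tilde\psi=\psi$ and $\varphi_\eps=\varphi(\eps\,\cdot)$ gives
\[
\eps\int\varphi(\eps x)|\psi|^2\dd x=\frac1{\nu_1'}\int_{\partial\Omega}\varphi\dd\sigma+o(1).
\]
In particular $\eps\|\psi\|^2_{L^2}=L/\nu_1'+o(1)$, and \eqref{equi} follows. It also follows that $\sqrt{\eps L}\,\Psi_\eps(\eps x)=(\sqrt{\nu_1'}+o(1))\psi(x)$. So \eqref{profile} is a consequence of Proposition \ref{p.local}(c) and \eqref{moments}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.flux}]
It suffices to treat subsequences along which $\lambda$ and the $c_l(s)$ converge. We denote the limits by $\lambda$ and $c_l$, and put $\Uf=\sum_lc_l\phi_l$. By Proposition \ref{p.local}(c), $U_s\to\one_{\mu>0}\Uf$ locally uniformly. By \eqref{flatness} and interior regularity, the gradients converge locally uniformly off $\{\mu=0\}$. They are bounded in $L^2_{loc}$ by \eqref{apriori}, so they converge in $L^1_{loc}$.

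Hence the currents converge in $L^1_{loc}$, and the functions $S(\gamma(s)+\cdot)$ converge in $W^{1,1}_{loc}$. Their limit equals $1$ for $\mu<0$ and is $O(e^{-c\mu})$ for $\mu>0$. Its derivative in $\mu$ is minus the $\theta$-component of the limiting current. By \eqref{grad.phi}, for almost every $\theta$,
\[
1=\Re\sum_{l,m}c_l\overline{c_m}\,e^{-i(k_l-k_m)\theta}\int_0^\infty2(k_l+\mu)v_lv_m\dd\mu .
\]
Taking the mean over $\theta\in\R$ and using \eqref{moments} gives $\sum_l|c_l|^2=1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.average}]
We may assume that $\lambda$ converges. Let $F=\varphi_\eps\psi\overline{\tilde\psi}$ and $\varrho(x):=\int_0^\ell e^{-|x-\gamma(s)|}\dd s\geq c\,e^{-d(x)}$. By Fubini's theorem,
\[
\eps\int F\dd x=\int_0^L\int_{\R^2}\frac F\varrho\bigl(\gamma(\xi/\eps)+z\bigr)\,e^{-|z|}\dd z\dd\xi ,
\]
and $F/\varrho$ is uniformly bounded by \eqref{apriori}. At Lebesgue points, (G1) and \eqref{deviation} show that
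\[
\varrho(\gamma(\xi/\eps)+z)\to\varrho_0(\mu):=\int_\R e^{-\sqrt{t^2+\mu^2}}\dd t .
\]
By Proposition \ref{p.local}(c) and dominated convergence,
\[
\eps\int F\dd x=\sum_{l,m}\Bigl(\int_{\mu>0}\phi_l\overline{\phi_m}\,\frac{e^{-|z|}}{\varrho_0(\mu)}\dd z\Bigr)\int_0^L\varphi_0(\xi)(c_l\overline{\tilde c_m})(\xi/\eps)\dd\xi+o(1).
\]
For $l=m$ the bracket equals $\int_0^\infty v_l^2=1/\nu_l'$. For $l\neq m$, the product $p=c_l\overline{\tilde c_m}$ satisfies $p'=-i(k_l-\tilde k_m)p+O(\beta)$ by Proposition \ref{p.local}(a), and $|k_l-\tilde k_m|\geq c$. So the integral of $p(\xi/\eps)$ over any subinterval of $[0,L]$ is $O\bigl(\eps+\int_0^L\beta(\xi/\eps)\dd\xi\bigr)=o(1)$. Being bounded, $p(\cdot/\eps)$ tends to zero weakly-$*$ in $L^\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.local}]
We write $\beta=\beta(s)$.

\smallskip
\emph{Step 1. Comparison with a straight boundary.} We claim that if $|\theta|\leq R$, $\mu\neq0$ and $d(\gamma(s)+z)\geq|\mu|/2$, then
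\begin{equation}\label{comparison}
\bigl|U_s(z)+e^{-i\theta\mu/2}(K_\mu*h)(s+\theta)\bigr|\leq C_R\,\beta\,|\mu|^{-1/2}e^{-|\mu|}.
\end{equation}
If we replace $\Gamma(t)$ by $\Gamma_0(t)=(t-s)\tau(s)$ and $\cA$ by $0$, the kernel in \eqref{U.integral} becomes $e^{-i\theta\mu/2}K_\mu(s+\theta-t)$. For $|t-s|<\ell/2$, let $r(t)$ be the smaller of $|z-\Gamma(t)|$ and $|z-\Gamma_0(t)|$. Then $r(t)\geq|\mu|/2$, and (G1) gives
\[
r(t)\geq c(|\mu|+|t-s|)-R,\qquad\int_{|t-s|<\ell/2} r(t)^{-2}\dd t\lesssim|\mu|^{-1}.
\]
By \eqref{deviation} and Lemma \ref{l.green}, the two kernels differ by at most $C_R\beta\,r(t)^{-1}e^{-|\mu|-|t-s|}$. We integrate this against $|h|$, using the Cauchy--Schwarz inequality and \eqref{h.bound}. The part $|t-s|>\ell/2$ of the convolution obeys the same bound with $e^{-c\ell^2}\lesssim\beta$ in place of $\beta$. This proves \eqref{comparison}.

\smallskip
\emph{Step 2. An approximate convolution equation.} We claim that
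\begin{equation}\label{small.conv}
|\cK*h|(s)\lesssim\beta,\qquad\text{where }\cK:=K_0+iK_{-r_*}.
\end{equation}
The second kernel serves to remove the zeros $-k_l$ of $w$, which belong to the exterior problem. Since $\cK*h$ is bounded, we may assume that $\beta$ is small. By \eqref{flatness}, the point $z=(0,-r_*)$ then satisfies $U_s(z)=0$ and the hypothesis of Step 1. So $|K_{-r_*}*h|(s)\lesssim\beta$. Next, $U_s(0)=0$, together with \eqref{deviation} and \eqref{chord}, gives
\[
|K_0*h|(s)\lesssim\beta+\int\mathfrak m(s,t)e^{-c|t-s|^2}|h(t)|\dd t .
\]
We have $\mathfrak m(s,t)\leq8\fint_{[s,t]}|\tau-\tau(s)|$. By Hardy's inequality, $\|\mathfrak m(s,\cdot)\|_{L^2(s-j,s+j)}\lesssim j^2\beta$ for $j\geq1$. With \eqref{h.bound}, this proves \eqref{small.conv}.

\smallskip
\emph{Step 3. Proof of (a) and (b).} The Fourier transform of $F_0:=F-\sum_l\hat F(k_l)P_l$ vanishes at every $k_l$, and $\|F_0\|_*\lesssim\|F\|_*$. By Lemma \ref{l.division}, $F_0=Z*\cK$ with $\|\jb{\theta}^2Z\|_{L^2}\lesssim\|F\|_*$. By \eqref{small.conv} and \eqref{beta},
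\[
|F_0*h|(s)\lesssim(|Z|*\beta)(s)\lesssim\|F\|_*\,(\rho*\beta^2)(s)^{1/2}\lesssim\|F\|_*\,\beta .
\]
This is the first part of (a). The second part is the case $F=P_l'+ik_lP_l$.

For (b), take $F=K_\mu(\cdot+\theta)$. Lemma \ref{l.green} gives $\|F\|_*\leq C_R\mu^{-1/2}e^{-\mu}$, and Lemma \ref{l.symbol} gives $\hat F(k_l)=-e^{-ik_l\theta}v_l(\mu)$. Now combine (a) with \eqref{comparison}.

\smallskip
\emph{Step 4. Proof of (c).} Again we may assume that $\beta$ is small. The function $V=U_s-\Uf_s$ is continuous, is bounded by $C_R$ on $\B_{2R}$, and solves $\cH V=\lambda V$ in $D':=(D-\gamma(s))\cap\B_{2R}$. We use \eqref{flatness} in $\B_{4R}$. It shows that (b) applies in $D'$ outside a strip $|\mu|\leq C_R\beta$. Hence $\|V\|_{L^1(D')}\leq C_R\beta$. Since $v_l(0)=0$, it also shows that $|V|<b:=C_R\beta$ on $\partial D'\cap\B_{2R}$, for a suitable $C_R$.

By Kato's inequality, $-\Delta|V|\leq\lambda|V|$ in $D'$. Let $V_b=\max(|V|,b)$ in $D'$ and $V_b=b$ in $\B_{2R}\setminus D'$. This function equals $b$ near $\partial D'\cap\B_{2R}$, so $-\Delta V_b\leq\lambda V_b$ in $\B_{2R}$. The local bound for nonnegative subsolutions \cite[Theorem 4.1]{HL} gives
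\[
\sup_{\B_R}V_b\leq C_R\|V_b\|_{L^1(\B_{2R})}\leq C_R\beta .
\]
Finally, $|\Uf_s|\leq C_R\beta$ at those points of $\B_R$ where $\one_{D'}\neq\one_{\mu>0}$. This proves (c).
\end{proof}

\subsection{Proof of Corollary \ref{c.spectrum}(a), (b)}

Here $\cH_D\geq1$ is the Dirichlet realization of $\cH$ in $D$. It is unitarily equivalent to $\eps^2H_\eps$.

\begin{proof}[Proof of (a)]
Fix a Lebesgue point $\xi$ and let $s=\xi/\eps$. By Lemma \ref{l.flux}, for small $\eps$ the linear map $\psi\mapsto(c_l(s))_l\in\C^N$ is injective on each eigenspace. This bounds the multiplicities.

\smallskip
\emph{Step 1. There is an eigenvalue in $\Lambda$.} Let $\lambda$ be the midpoint of $\Lambda$. Let $F=\one_{\mu>0}\chi_R\phi_1$, where $\chi_R$ is a standard cut-off for $\B_{R/2}$ in $\B_R$. Then $\|F\|_{L^2}^2\geq cR$. The distribution $(\cH-\lambda)F$ is the sum of a function with $L^2$-norm at most $C$ and a bounded density on the segment $\{|\theta|<R,\mu=0\}$.

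Magnetic translations $F\mapsto e^{-ia(y)\cdot x}F(x-y)$ commute with $\cH$. By \eqref{flatness}, the translate with $y=\gamma(s)+C_R\beta(s)\tau(s)^\perp$ belongs to $H_0^1(D)$, and every point of the translated segment lies at height at most $2C_R\beta(s)$ above a point outside $D$. So the trace of any $\varphi\in H^1_0(D)$ on this segment has $L^2$-norm at most
\[
C_R\beta(s)^{1/2}\|\nabla|\varphi|\|_{L^2}\leq C_R\beta(s)^{1/2}\|\nabla_a\varphi\|_{L^2}.
\]
The translate thus satisfies $\|(\cH_D^{1/2}-\lambda\cH_D^{-1/2})F\|_{L^2}\leq C+C_R\beta(s)^{1/2}$. Letting $\eps\downarrow0$ and then $R\to\infty$, the spectral theorem shows that the distance from $\lambda$ to the spectrum tends to zero.

\smallskip
\emph{Step 2. Neighbouring eigenvalues.} Let $\psi$ be an eigenfunction with eigenvalue $\lambda\in\Lambda$, and let $\zeta=\eps(x_1\mp ix_2)$. Testing the equation with $|\zeta|^2\psi$, we find
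\[
\langle\zeta\psi,(\cH_D-\lambda)\zeta\psi\rangle=\int|\nabla\zeta|^2|\psi|^2+\int\Im(\zeta\nabla\bar\zeta)\cdot J=O(\eps)\pm2\eps^2\int a\cdot J .
\]
An integration by parts and \eqref{apriori} give $\int a\cdot J=\int_D(1-S)=\eps^{-2}|\Omega|+O(\eps^{-1})$. Also $(\cH_D-\lambda)(\zeta\psi)=-2\nabla\zeta\cdot\nabla_a\psi$.

Consider the spectral measure of $\eps^{-1}(\cH_D-\lambda)$ in the vector $\sqrt\eps\,\zeta\psi$. By \eqref{norm}, its mass and its second moment are bounded. Its first moment is $\pm2|\Omega|+O(\eps)$. It must therefore charge the interval $\pm[c,C]$, for suitable $c$ and $C$. So there are eigenvalues in both intervals $\lambda\pm[c\eps,C\eps]$. Starting from Step 1 and iterating in both directions proves (a).
\end{proof}

\begin{proof}[Proof of (b)]
We apply the previous results in an interval slightly larger than $\Lambda$. We argue along sequences $\eps\downarrow0$ on which $\lambda$ converges, and write $\nu'$ for the limit of $\nu_1'$.

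\smallskip
\emph{Step 1. The relative phase of two eigenfunctions.} Let $\psi,\tilde\psi$ be eigenfunctions with $(\tilde\lambda-\lambda)/\eps\to\alpha\in\R$. By \eqref{h.bound}, the function $p_\eps(\xi):=(c_1\overline{\tilde c_1})(\xi/\eps)$ is $L$-periodic. We claim that, for Lebesgue points $\xi_1<\xi_2<\xi_1+L$,
\begin{equation}\label{relative}
p_\eps(\xi_2)-p_\eps(\xi_1)=\frac{i\alpha}{\nu'}\int_{\xi_1}^{\xi_2}p_\eps+o(1).
\end{equation}
Let $d_1$ be the distance to the arc $\gamma([\xi_1/\eps,\xi_2/\eps])$, and $d_2$ the distance to the complementary arc. Set $\chi:=\max(0,\min(1,\frac12+d_2-d_1))$. The two equations give
\begin{equation}\label{cross}
\int\nabla\chi\cdot\cJ=(\lambda-\tilde\lambda)\int\chi\,\psi\,\overline{\tilde\psi},\qquad\cJ:=\overline{\tilde\psi}\,\nabla_a\psi-\psi\,\overline{\nabla_a\tilde\psi}.
\end{equation}
By Lemma \ref{l.average}, the right-hand side is $-\frac\alpha{\nu'}\int_{\xi_1}^{\xi_2}p_\eps+o(1)$.

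On the support of $\nabla\chi$ we have $|d_1-d_2|\leq\frac12$. By (G1), a point $x$ of this support is within $C(1+d(x))$ of an endpoint of the arc. By \eqref{apriori}, the integral on the left of \eqref{cross} may therefore be restricted to the squares $\{|\theta|,|\mu|<R\}$ around the two endpoints, with an error $O(e^{-cR})$. On the square around $\gamma(\xi_j/\eps)$, Proposition \ref{p.local}(c), Lemma \ref{l.flux} and \eqref{grad.phi} give
\[
\cJ=-2i\,p_\eps(\xi_j)\,\one_{\mu>0}(k_1+\mu)v_1^2\;T(\xi_j)+o(1)\qquad\text{in }L^1 .
\]
For $R\geq2$ and small $\eps$, the function $\chi$ equals $0$ on one of the sides $\theta=\pm R$ and $1$ on the other, by \eqref{deviation}. The value $1$ is taken at $\theta=R$ for $j=1$, and at $\theta=-R$ for $j=2$. By \eqref{moments}, the two squares contribute $i(p_\eps(\xi_2)-p_\eps(\xi_1))+o(1)$. Letting $R\to\infty$ proves \eqref{relative}.

Pass to a subsequence on which $p_\eps$ converges weakly-$*$ to some $p$, and also converges at one Lebesgue point. By \eqref{relative}, $p_\eps\to p$ almost everywhere and $p'=i\alpha p/\nu'$ on $\R$. By Lemma \ref{l.flux}, $|p|=1$. Since $p$ is periodic,
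\begin{equation}\label{integer}
\alpha=\frac{2\pi\nu'}{L}\,m,\qquad p(\xi)=p(0)e^{2\pi im\xi/L}\qquad\text{for some }m\in\Z .
\end{equation}
If $\psi\perp\tilde\psi$, Lemma \ref{l.average} gives $\int_0^Lp=0$, and so $m\neq0$. In particular, distinct eigenvalues are at least $c\eps$ apart.

\smallskip
\emph{Step 2. No integer is skipped.} By (a) and Step 1, if (b) fails, then there is a sequence of consecutive eigenvalues $\lambda<\tilde\lambda$ for which \eqref{integer} holds with $m\geq2$. For $\varphi\in C_c^\infty(\R^2)$ and $j\in\Z$, let $\varphi_j:=\fint_0^L\varphi(f(\xi))e^{2\pi ij\xi/L}\dd\xi$. Choose $\varphi$ with $\varphi_1\neq0$, and put $F=\varphi(\eps\,\cdot)\psi/\|\psi\|_{L^2}$. By \eqref{equi} and Parseval's identity, $\|F\|_{L^2}^2\to\sum_j|\varphi_j|^2$.

We have $\|(\cH_D-\lambda)F\|_{L^2}\leq C_\varphi\eps$. So the part of $F$ with spectrum outside $[\lambda-M\eps,\lambda+M\eps]$ has norm at most $C_\varphi/M$. This window contains a bounded number of eigenvalues, all simple. Along a subsequence, they correspond by \eqref{integer} to distinct integers $j$, none of which equals $1$. By Lemma \ref{l.average}, the moduli of the corresponding coefficients of $F$ tend to $|\varphi_j|$. Therefore
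\[
\sum_j|\varphi_j|^2\leq\sum_{j\neq1}|\varphi_j|^2+C_\varphi^2M^{-2},
\]
which is false for large $M$.
\end{proof}

\section{Proof of Theorems \ref{t.phase} and \ref{t.example} and of Corollary \ref{c.spectrum}(c)}

In this section $\partial\Omega$ is $C^1$ and $E=E(\eps)\to0$. Let $\vartheta_\eps(s):=\vartheta(\eps s)$. The definitions of $\omega$ and $E$ and the triangle inequality give
\begin{equation}\label{moduli}
|\vartheta_\eps(s+t)-\vartheta_\eps(s)|\lesssim\omega\jb{t},\qquad\int_0^\ell|\vartheta_\eps(s+t)-\vartheta_\eps(s)|^2\dd s\lesssim E\,|t|\jb{t}.
\end{equation}
We enlarge $\beta$ by replacing $\tau$ with $\vartheta_\eps$ in its definition. Then \eqref{beta} holds with the same proof, the estimates of Section \ref{s.local} remain true, and
\[
\sup\beta\lesssim\omega,\qquad\int_0^\ell\beta^2\lesssim E .
\]

\begin{prop}\label{p.ode}
There are Schwartz functions $Z_{lm}$, with seminorms bounded uniformly in $\lambda\in\Lambda$, such that $\hat Z_{lm}$ is supported in $k_l-k_m+\operatorname{supp}\chi_*$,
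\begin{equation}\label{Z.values}
\hat Z_{ll}(0)=iB_l,\qquad\hat Z_{lm}(k_l-k_m)=-\frac{i}{(k_l-k_m)^2}\quad(l\neq m),
\end{equation}
and
\begin{equation}\label{ode.c}
\Bigl\|c_l'+ik_lc_l-\sum_{m=1}^N(Z_{lm}'*\vartheta_\eps)\,c_m\Bigr\|_{L^1(0,\ell)}\lesssim E .
\end{equation}
\end{prop}

We first remove the diagonal terms. By \eqref{moduli} and \eqref{Z.values}, $Z_{ll}*\vartheta_\eps=iB_l\vartheta_\eps+O(\omega)$. So the functions $y_l:=c_l\exp(ik_ls-Z_{ll}*\vartheta_\eps)$ are bounded, and
\begin{equation}\label{c.by.y}
c_l(s)=y_l(s)\,e^{-ik_ls+iB_l\vartheta_\eps(s)}+O(\omega).
\end{equation}
With $V_{lm}:=Z_{lm}'*\vartheta_\eps$, estimate \eqref{ode.c} becomes
\begin{equation}\label{ode.y}
y_l'=\sum_{m\neq l}e^{i(k_l-k_m)s}\,V_{lm}\,e^{(Z_{mm}-Z_{ll})*\vartheta_\eps}\,y_m+R_l,\qquad\|R_l\|_{L^1(0,\ell)}\lesssim E .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t.phase}]
We claim that
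\begin{equation}\label{constant}
\sup_{0\leq s\leq\ell}|y_l(s)-y_l(0)|\lesssim\delta .
\end{equation}
For $N=1$ this follows at once from \eqref{ode.y}. In case (ii), let $l\neq m$, $q=k_l-k_m$ and $V=V_{lm}=Z_{lm}*\vartheta_\eps'$. Then
\[
\|V\|_{L^\infty}\lesssim\omega,\qquad\|V\|_{L^1(0,\ell)}\lesssim1,\qquad\|V(\cdot+\pi/q)-V\|_{L^1(0,\ell)}\lesssim\omega_1 ,
\]
where the first bound uses \eqref{moduli} and $\int Z_{lm}'=0$. A shift by $\pi/q$ changes the sign of $e^{iqt}$. Hence, for $0\leq s\leq\ell$,
\[
2\int_0^se^{iqt}V(t)\dd t=\int_0^se^{iqt}\bigl(V(t)-V(t+\pi/q)\bigr)\dd t+O(\omega)=O(\omega+\omega_1).
\]
The remaining factor $e^{(Z_{mm}-Z_{ll})*\vartheta_\eps}y_m$ is bounded. Its total variation on $[0,\ell]$ is also bounded, by \eqref{ode.y} and $\kappa\in L^1$. Integrating by parts in \eqref{ode.y} gives \eqref{constant}.

Since $\partial\Omega$ is $C^1$, we have $d(\gamma(s)+\mu\tau(s)^\perp)\geq\mu/2$ for $0\leq\mu\leq c/\eps$. We use Proposition \ref{p.local}(c) for $\mu\leq1$ and Proposition \ref{p.local}(b) for $\mu\geq1$. Together with \eqref{c.by.y}, \eqref{constant} and $|v_l(\mu)|\lesssim e^{-\mu}$, they give
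\[
U_s(0,\mu)=\sum_ly_l(0)\,e^{-ik_ls+iB_l\vartheta_\eps(s)}v_l(\mu)+O(\delta e^{-\mu}).
\]
Multiply this by $(L/(\eps\|\psi\|_{L^2}^2))^{1/2}$, which is bounded by \eqref{norm}. The result is \eqref{asymptotics} with
\[
A_l:=y_l(0)\Bigl(\frac{L}{\eps\|\psi\|^2_{L^2}\,\nu_l'}\Bigr)^{1/2}.
\]
Lemma \ref{l.average} gives $\eps\|\psi\|_{L^2}^2=L\sum_l|y_l(0)|^2/\nu_l'+o(1)$. Hence $\sum_l|A_l|^2\to1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.spectrum}(c)]
By Lemma \ref{l.flux}, $|c_l(0)|\geq c$ for some $l$. By \eqref{h.bound}, $c_l(\ell)=e^{i|D|}c_l(0)$. By \eqref{c.by.y} and \eqref{constant}, $c_l(\ell)=e^{-ik_l\ell+2\pi iB_l}c_l(0)+O(\delta)$. Comparing the two expressions gives the estimate. For $N=1$, the derivative of $k_1\ell-2\pi B_1$ in $\lambda$ is $L/(\eps\nu_1')+O(1)$. By part (b), this quantity increases by $2\pi+o(1)$ from one eigenvalue to the next.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.example}]
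\emph{Step 1. The domain.} Since $\sum_j(j!)^{\alpha-1}<\infty$, we have $\vartheta\in C^\alpha$ for all $\alpha<1$. In particular $E(\eps)\to0$. The curve with $f'=(\cos\vartheta,\sin\vartheta)$ is closed, because $\vartheta(\xi+\pi)=\vartheta(\xi)+\pi$. As $|\vartheta(\xi)-\xi|\leq\frac1{100}$, comparison with the unit circle gives $|f(\xi)-f(\xi')|\geq(\frac2\pi-\frac1{100})|\xi-\xi'|$ for $|\xi-\xi'|\leq\pi$. So the curve is simple.

\smallskip
\emph{Step 2. The limit system.} Take $\Lambda\subset(3,5)$ with $\lambda_*$ in its interior. Let $q>0$ be the value of $k_1-k_2$ at $\lambda_*$, and let $\eps=q/j!$ with $j\to\infty$. By Corollary \ref{c.spectrum}(a), there is an eigenvalue $\lambda=\lambda_*+O(\eps)$. Along a subsequence, its wave numbers satisfy $(k_1-k_2-q)/\eps\to\alpha_*\in\R$.

In the sense of distributions, $\vartheta_\eps'(s)=\eps+\eps\sum_{j'\geq5}\cos(\eps\,j'!\,s)$. The functions $\hat Z_{12}$ and $\hat Z_{21}$ are supported in fixed compact subsets of $(0,\infty)$ and $(-\infty,0)$, respectively. The frequencies $\eps\,j'!$ with $j'\neq j$ are either at most $q/j$ or at least $qj$. For large $j$ only the term $j'=j$ contributes, so
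\[
V_{12}(s)=\frac\eps2\hat Z_{12}(q)e^{-iqs},\qquad V_{21}(s)=\frac\eps2\hat Z_{21}(-q)e^{iqs}.
\]
By \eqref{Z.values}, both $\hat Z_{12}(q)$ and $\hat Z_{21}(-q)$ tend to $-i/q^2$.

By \eqref{ode.y}, the functions $y_l(\cdot/\eps)$ are within $O(E)$ of uniformly Lipschitz functions on $[0,2\pi]$. Along a subsequence they converge uniformly to a $C^1$ solution of
\begin{equation}\label{limit.ode}
\eta_1'=-i\,\overline V\eta_2,\qquad\eta_2'=-i\,V\eta_1,\qquad V(\xi):=\frac1{2q^2}\,e^{i(B_1-B_2)\vartheta(\xi)-i\alpha_*\xi},
\end{equation}
where all coefficients are now taken at $\lambda_*$. By Lemma \ref{l.flux}, $|\eta_1|^2+|\eta_2|^2=1$. By Lemma \ref{l.average}, $|\Psi_\eps|^2\dd x$ converges to the probability measure on $\partial\Omega$ whose density is proportional to $|\eta_1|^2/\nu_1'+|\eta_2|^2/\nu_2'$.

\smallskip
\emph{Step 3. The density is not constant.} Suppose that it is. Since $\nu_1'\neq\nu_2'$ by Lemma \ref{l.flat}, both $|\eta_1|$ and $|\eta_2|$ are constant. Neither is zero, since otherwise \eqref{limit.ode} would make both vanish. Now $0=\Re(\overline{\eta_1}\eta_1')=\Im(\overline V\overline{\eta_1}\eta_2)$. The continuous function $\overline V\overline{\eta_1}\eta_2$ is thus real and has constant nonzero modulus, so it is constant. Hence $V\in C^1$. Since $B_1\neq B_2$, also $\vartheta\in C^1([0,2\pi])$. But then $\int_0^{2\pi}\vartheta'(\xi)\cos(j!\,\xi)\dd\xi=\pi$ for all $j\geq5$, which contradicts the Riemann--Lebesgue lemma.
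\end{proof}

\begin{proof}[Proof of Proposition \ref{p.ode}]
Call a function of $s$ \emph{negligible} if its modulus is bounded by an $\ell$-periodic function whose integral over a period is $O(E)$. The function $\beta^2$ is negligible, and convolution with a fixed Schwartz function preserves this property.

\smallskip
\emph{Step 1. Linearization of the boundary condition.} We start from $U_s(0)=0$ in \eqref{U.integral} and first replace $G(|\Gamma(t)|)$ by $G(|t-s|)$. For $t_1,t_2$ between $s$ and $t$ we have $|t-s|^{-2}\leq|t-s|^{-1/4}|t_1-t_2|^{-7/4}$. The function $|t-s|^{-1/4}$ is locally square integrable in $t$. So by \eqref{chord} and \eqref{h.bound}, the error is at most
\[
C\iint_{\R^2}\frac{|\vartheta_\eps(t_1)-\vartheta_\eps(t_2)|^2}{|t_1-t_2|^{7/4}}\,e^{-c|t_1-s|^2-c|t_1-t_2|^2}\dd t_1\dd t_2 .
\]
This is negligible by \eqref{moduli}.

Next, $\tau(t_1)\wedge\tau(t_2)=\sin(\vartheta_\eps(t_2)-\vartheta_\eps(t_1))$ and $|\sin x-x|\leq x^2$. Together with \eqref{deviation}, this gives
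\[
|e^{i\cA}-1-i\cA_1|\lesssim\beta(s)^2\jb{t-s}^8,\qquad\cA_1(s,t):=-\frac12\int_s^t\int_s^{t_2}\bigl(\vartheta_\eps(t_2)-\vartheta_\eps(t_1)\bigr)\dd t_1\dd t_2 .
\]
Extending the integral in $t$ to $\R$ costs $O(e^{-c\ell^2})=O(\beta^2)$. Thus $(K_0*h)(s)+i(F_s*h)(s)$ is negligible, where $F_s(\theta):=\cA_1(s,s-\theta)G(|\theta|)$. By the Cauchy--Schwarz inequality,
\begin{align*}
|\cA_1(s,s-\theta)|&\lesssim\beta(s)|\theta|^{3/2}\jb\theta^2,\\
|\partial_\theta\cA_1(s,s-\theta)|&\lesssim|\theta|\,|\vartheta_\eps(s-\theta)-\vartheta_\eps(s)|+\beta(s)|\theta|^{1/2}\jb\theta^2 .
\end{align*}
Hence $\|F_s\|_*\lesssim\beta(s)$. We apply Proposition \ref{p.local}(a) to $F_s$ at the point $s$ and obtain
\begin{equation}\label{linearized}
(K_0*h)(s)=-i\sum_m\hat F_s(k_m)\,c_m(s)+\text{negligible}.
\end{equation}

\smallskip
\emph{Step 2. The coefficients.} If $\vartheta_\eps$ is smooth, then $\cA_1(s,s-\theta)=\frac12\int_0^\theta t(\theta-t)\vartheta_\eps'(s-t)\dd t$. By Fubini's theorem,
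\begin{equation}\label{def.Y}
\hat F_s(k_m)=(Y_m'*\vartheta_\eps)(s),\qquad Y_m(t):=\frac t2\int_t^{\operatorname{sgn}(t)\infty}(\theta-t)G(|\theta|)e^{ik_m\theta}\dd\theta .
\end{equation}
The function $Y_m$ is Lipschitz, and $Y_m$ and $Y_m'$ decay rapidly. So \eqref{def.Y} extends to continuous $\vartheta_\eps$ by uniform approximation. From
\[
\frac12\int_0^\theta t(\theta-t)e^{iqt}\dd t=-\frac{\theta(e^{iq\theta}+1)}{2q^2}+\frac{e^{iq\theta}-1}{iq^3}
\]
we get
\[
\hat Y_m(q)=i\,\frac{w'(k_m+q)+w'(k_m)}{2q^2}-i\,\frac{w(k_m+q)-w(k_m)}{q^3},\qquad\hat Y_m(0)=\frac i{12}w'''(k_m).
\]
By Lemma \ref{l.symbol}, $\hat Y_m(0)=iB_m$, and $\hat Y_m(k_l-k_m)=-i(k_l-k_m)^{-2}$ for $l\neq m$.

\smallskip
\emph{Step 3. Conclusion.} Define $X_l$ by $\hat X_l=\chi_*(\cdot-k_l)$. By \eqref{def.c}, $c_l'+ik_lc_l=iX_l*K_0*h$. So \eqref{linearized} gives
\[
(c_l'+ik_lc_l)(s)=\sum_m\int X_l(t)\,\hat F_{s-t}(k_m)\,c_m(s-t)\dd t+\text{negligible}.
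\]
By Proposition \ref{p.local}(a) and \eqref{beta},
\[
|c_m(s-t)-e^{ik_mt}c_m(s)|\lesssim\Bigl|\int_{s-t}^s\beta\Bigr|\lesssim\beta(s)\jb t^3 .
\]
Since $|\hat F_{s-t}(k_m)|\lesssim\beta(s-t)$, replacing $c_m(s-t)$ by $e^{ik_mt}c_m(s)$ costs $O(\beta(s)^2)$, again by \eqref{beta}. This proves \eqref{ode.c} with $Z_{lm}:=(X_le^{ik_m\cdot})*Y_m$. The Fourier transform of this function is $\chi_*(q+k_m-k_l)\hat Y_m(q)$, which has all the stated properties.
\end{proof}

\section{Auxiliary lemmas}

\subsection{Two classical results}

The first lemma is a form of the $L^2$ regularity theorem for the Dirichlet problem in Lipschitz domains \cite{JK,Ve}. That theorem says that the gradient of a harmonic function with boundary values in $H^1(\partial D)$ has nontangential limits almost everywhere and a nontangential maximal function in $L^2(\partial D)$. One applies it after subtracting the Newtonian potential of $\one_D\Delta v$, which lies in $H^2_{loc}(\R^2)$.

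\begin{lem}\label{l.trace}
Let $D$ be a bounded Lipschitz domain, and let $v\in H_0^1(D)$ with $\Delta v\in L^2(D)$. There is $\partial_nv\in L^2(\partial D)$ with the following property. Wherever $D$ lies locally above a Lipschitz graph, the traces of $v$ and $\nabla v$ on the graph shifted upwards by $t$ converge in $L^2$ to $0$ and $(\partial_nv)n$ as $t\downarrow0$.
\end{lem}

By a partition of unity, the divergence theorem therefore applies to vector fields that are linear or quadratic in $(v,\nabla v)$, have $C^1$ coefficients, and have integrable divergence.

\begin{lem}\label{l.green}
For $\lambda\in\Lambda$, the operator $\cH-\lambda$ has the fundamental solution $e^{-ia(y)\cdot x}G(|x-y|)$, where
\[
G(r)=\frac1{4\pi}\,\Gamma\Bigl(\frac{1-\lambda}2\Bigr)\,e^{-r^2/4}\,U\Bigl(\frac{1-\lambda}2,1,\frac{r^2}2\Bigr).
\]
In this formula $\Gamma$ is Euler's function and $U$ is Tricomi's function. The function $G(r)+\frac1{2\pi}\log r$ and its derivative are continuous in $(r,\lambda)\in[0,\infty)\times\Lambda$, and $|G(r)|+|G'(r)|\lesssim r^{-1}e^{-r^2/8}$.
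\end{lem}

This kernel is well known; see for instance \cite{HS}. The stated properties follow from the expansions of $U$ at zero and at infinity \cite[\S13.2, \S13.7]{DLMF}.

\subsection{The kernels of the straight boundary}

Let $K_\mu$ be as in \eqref{def.K}. Let $W:=-u'(x)u(-x)-u(x)u'(-x)$. This Wronskian is a nonzero constant, because $u(x)$ and $u(-x)$ are independent.

\begin{lem}\label{l.symbol}
We have $\hat K_\mu(k)=W^{-1}u(\max(k,k+\mu))\,u(-\min(k,k+\mu))$. In particular $\hat K_\mu(k_l)=-v_l(\mu)$ for $\mu\geq0$, and $w=\hat K_0$ satisfies
\[
w(k_l)=0,\qquad w'(k_l)=-1,\qquad w'''(k_l)=4(\lambda-k_l^2).
\]
\end{lem}

The last lemma is a division result of Wiener type for the kernel $\cK=K_0+iK_{-r_*}$.

\begin{lem}\label{l.division}
Let $\|F\|_*<\infty$ and $\hat F(k_l)=0$ for $l=1,\dots,N$. Then $F=Z*\cK$ with $\|\jb\theta^2Z\|_{L^2}\lesssim\|F\|_*$.
\end{lem}

\subsection{Proofs}

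\begin{proof}[Proof of Lemma \ref{l.symbol}]
The factor $e^{i\theta\mu/2}$ changes the gauge of $\cH$ into that of $H_0$. So $(H_0-\lambda)K_\mu(\theta)=\delta_0$ in $\R^2$. Hence $\mu\mapsto\hat K_\mu(k)$ is the decaying solution of $(-\partial_\mu^2+(\mu+k)^2-\lambda)\hat K=\delta_0$ on $\R$, and this is the stated formula. Since $W=-u'(k_l)u(-k_l)$, we obtain the values of $\hat K_\mu(k_l)$, $w(k_l)$ and $w'(k_l)$. As a product of two solutions of $y''=(k^2-\lambda)y$, the function $w$ satisfies $w'''=4(k^2-\lambda)w'+4kw$. This gives the last value.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.division}]
We must show that $\|\hat F/\hat\cK\|_{H^2(\R)}\lesssim\|F\|_*$. The norm $\|F\|_*$ controls $\|\jb k\partial_k^j\hat F\|_{L^2}$ for $j\leq3$. By Lemma \ref{l.symbol},
\[
\hat\cK(k)=W^{-1}u(k)\bigl(u(-k)+iu(r_*-k)\bigr).
\]
The last factor never vanishes, since $u$ is real and has no two zeros at distance $r_*$. So the real zeros of $\hat\cK$ are $k_1,\dots,k_N$, and they are simple. Near $k_l$ we write
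\[
\frac{\hat F(k)}{k-k_l}=\int_0^1\hat F'(k_l+t(k-k_l))\dd t .
\]
This gives the required bound on bounded intervals.

It remains to consider large $|k|$. By Lemma \ref{l.green}, $\theta^j\cK\in W^{1,1}(\R)$ for $j\geq1$, so $|\partial_k^j\hat\cK|\lesssim\jb k^{-1}$ for $j=1,2$. The Bessel kernel with Fourier transform $(2\jb k)^{-1}$ has the same singularity $-\frac1{2\pi}\log|\theta|$ as $\cK$. Their difference lies in $W^{1,1}(\R)$ and depends continuously on $\lambda$ in this space. By the Riemann--Lebesgue lemma, $2|k|\hat\cK(k)\to1$ as $|k|\to\infty$, uniformly in $\lambda\in\Lambda$. Therefore $|\partial_k^j(1/\hat\cK)|\lesssim\jb k$ for $j\leq2$ and large $|k|$. The Leibniz rule completes the proof.
\end{proof}

\end{document}
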